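\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Combinatorial type via principalization]{Combinatorial type of varieties via principalization and Quillen's Theorem A}
\author{Claude}
\date{Autonomous unpublished manuscript}

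\begin{abstract}
W{\l}odarczyk extended the dual complex of an SNC divisor to a finite homotopy type $\Sigma(X)$, defined for every scheme $X$ of finite type in characteristic zero. We give a short proof of his theorem. The space $\Sigma(X)$ is taken to be the classifying space of the category of smooth connected varieties over $X$, and its properties are deduced from principalization of ideals and Quillen's Theorem~A. Weak factorization, hyperresolutions and descent theory are not used, and $\Sigma$ is a strict functor on all schemes of finite type.

We also include a short proof of the companion theorems on resolution with SNC fibers and on the combinatorial type of the fibers of a projective morphism.
\end{abstract}
\maketitle

\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

The aim of this paper is to reprove, by elementary means, W{\l}odarczyk's theorem on the combinatorial type of varieties \cite[\S3]{W}. The theorem grew out of the observation that the dual complex of a simple normal crossing (SNC) divisor keeps its homotopy type when the ambient variety is modified. Danilov \cite{Dan} proved this by applying resolution of singularities to the nerve of a category of irreducible varieties (see the account in \cite{CGP}). Thuillier \cite{Th} used Berkovich spaces, while Stepanov \cite{Ste}, Payne \cite{Pay}, and Arapura, Bakhtary and W{\l}odarczyk \cite{ABW} used weak factorization.

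In \cite{W} a variety $X$ is embedded in a smooth one and transformed into an SNC divisor, whose dual complex is called the \emph{combinatorial type} $\Sigma(X)$. Most of the work lies in removing the choices. It requires a calculus of cone extensions as well as weak factorization, and the maps $\Sigma(f)$ are built separately for closed embeddings, projections and general morphisms. Recently Burke \cite{Bu} obtained the same homotopy type for complex varieties as a homotopy colimit over a cubical hyperresolution. There the choices are removed by quoting an $\infty$-categorical form of the extension theorem of Guill\'en and Navarro Aznar \cite{GN}.

We use a definition with no choices in it. An $n$-simplex of $\Sigma(X)$ is a chain
$$T_0\to T_1\to\dots\to T_n\to X$$
in which the $T_i$ are smooth connected varieties. Functoriality and the formula for unions are then immediate. The comparison with dual complexes and the formula for products each take one application of Quillen's Theorem~A. The only substantial point is Proposition \ref{key}: the homotopy type does not change if we keep only those $T\to X$ on which a given ideal becomes locally principal. We prove it by a short induction on connectivity, carried out for all varieties and all ideals at once.

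Several of the ideas are borrowed. The use of a nerve follows Danilov, with smooth varieties in place of irreducible ones. In categorical terms $\Sigma$ is the Kan extension of the constant functor with value a point. That descent for smooth blow-ups propagates to singular varieties is the principle of \cite{GN}. It has sheaf-theoretic forms due to Voevodsky \cite{Vo}, Kuijper \cite{Ku} and Zhang \cite[\S2.1.2]{Z}; the last also treats a Kan extension by following a principalization sequence. Proposition \ref{key} is a concrete instance of this principle. The repeated domination at the end of Step~4 is a classical device. What we contribute is the direct proof of Proposition \ref{key} and the deduction of the whole theorem from it, with no appeal to any of these results or to the invariance of dual complexes.

Section 1 lists the results we quote from birational geometry, and Section 2 those from topology. The main theorem is stated and proved in Section 3. Sections 4 and 5, which it does not need, cover the remaining results of \cite{W} on fibers of morphisms. There the induction is W{\l}odarczyk's, and we only shorten the verifications.

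Schemes are of finite type over a field $K$ of characteristic zero and need not be separated. Varieties are reduced schemes. Locally closed subsets, including intersections, preimages and fibers, carry the reduced structure unless an ideal is specified.

\section{Statement of the resolution theorems}

The first two theorems are Hironaka's \cite{Hir}. For their canonical forms see \cite{W05} and \cite[Chapter 3]{Kol}. They commute with open immersions, so they hold without separatedness. The second is needed only in Section 5.

\begin{theorem}\label{princ}{\bf Principalization.}
Let $Z$ be a smooth variety, $B\subset Z$ an SNC divisor, possibly empty, and $\cI$ an ideal sheaf which is nonzero on every component of $Z$. There is a composite $p:Z'\to Z$ of blow-ups with smooth centers lying over $V(\cI)$, such that $\cI\cO_{Z'}$ is invertible and $p^{-1}(B\cup V(\cI))$ is an SNC divisor. It is canonical once $B$ is written as an ordered sum of smooth divisors.
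\end{theorem}

\begin{theorem}\label{res}{\bf Resolution.}
Every variety $X$ has a canonical resolution $X_0\to X$ by a sequence of blow-ups. It is an isomorphism over the smooth locus, and the preimage of the singular locus is an SNC divisor.
\end{theorem}

By a \emph{smooth blow-up} we mean the blow-up of a smooth variety along a smooth, connected, nowhere dense center. Its exceptional divisor is a projective bundle over the center. Treating the components of each center in turn, we may regard $p$ in Theorem \ref{princ} as a composite of smooth blow-ups.

\begin{corollary}\label{dom}{\bf Domination.}
Let $p:W\to Z$ be a proper birational morphism of varieties with $Z$ smooth. There is a proper birational $q:W'\to W$ such that $pq$ is a composite of smooth blow-ups.
\end{corollary}

\begin{proof}
By Chow's lemma in the form \cite[Tag 081T]{St}, the blow-up of $Z$ along some ideal $\cI$ with $V(\cI)$ nowhere dense factors through $W$. Principalize $\cI$.
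\end{proof}

\section{Dual complexes and classifying spaces}

For a small category $\cA$ we write $B\cA$ for the realization of its nerve. It is contractible if $\cA$ has an initial or a terminal object. Products of spaces are given the compactly generated topology.

\begin{definition}\label{dual}
Let $X=\bigcup X_j$ be a finite closed cover such that $X_J=\bigcap_{j\in J}X_j$ is smooth for every nonempty set of indices $J$. Let $P$ be the set of pairs $(J,W)$ with $W$ a connected component of $X_J$, ordered by
$$(J,W)\le (J',W')\iff J\supset J'\ \text{ and }\ W\subset W'.$$
The \emph{dual complex} of the cover has one simplex of dimension $|J|-1$ for each $(J,W)\in P$, whose faces are the elements above $(J,W)$. Its barycentric subdivision is $BP$.
\end{definition}

An \emph{SNC variety} is a variety with smooth irreducible components which is locally \'etale over a union of coordinate subspaces, of arbitrary dimensions, in an affine space. Its components form a cover as above, and the dual complex of this cover is denoted by $\Delta(X)$.

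A space is \emph{$n$-connected}, for $n\ge-1$, if it is nonempty and $\pi_i$ is trivial for $0\le i\le n$. A map is \emph{$k$-connected} if, for all base points, it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. Given a functor $u:\cA\to\cB$ and an object $b\in\cB$, the \emph{comma category} $u/b$ consists of the pairs $(a,\,u(a)\to b)$.

\begin{lemma}[Quillen]\label{A}
Let $u:\cA\to\cB$ be a functor of small categories.
\begin{enumerate}
\item If every $B(u/b)$ is contractible, then $Bu$ is a homotopy equivalence.
\item If every $B(u/b)$ is $n$-connected, then $Bu$ is $(n+1)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Theorem A of \cite{Q}. Part (2) is a well-known variant with the same proof, which we recall. Let $S(u)$ be the bisimplicial set of strings
$$(a_0\to\dots\to a_q,\quad u(a_q)\to b_0\to\dots\to b_p).$$
Forgetting the $b_i$ gives a homotopy equivalence $|S(u)|\to B\cA$, since the category of objects under $u(a_q)$ has an initial object. This identifies $Bu$ with $|S(u)|\to|S(\mathrm{id}_\cB)|$. For fixed $p$, the latter map is a disjoint union of maps $B(u/b_0)\to B(\cB/b_0)$ from an $n$-connected space to a contractible one, so it is $(n+1)$-connected. A map which is $(n+1)$-connected in each degree stays so after realization (see \cite[\S2]{ERW}).
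\end{proof}

We shall also use the usual \emph{gluing lemma}: if $L'\subset A'$ is an inclusion of simplicial sets and $L'\to L$ is a homotopy equivalence on realizations, then so is $A'\to A'\cup_{L'}L$.

\section{Combinatorial type of schemes}

The following is the theorem of \cite[\S3]{W}, with the same numbering. In \cite{W}, parts (2) and (3) are asserted only for quasiprojective schemes and only up to homotopy.

\begin{theorem}\label{main}
To every scheme $X$ there is canonically attached a CW complex $\Sigma(X)$, homotopy equivalent to a finite simplicial complex, with the following properties.
\begin{enumerate}
\item For an SNC variety $X$ we have $\Sigma(X)\simeq\Delta(X)$.
\item Every morphism $f:X\to Y$ induces a map $\Sigma(f):\Sigma(X)\to\Sigma(Y)$.
\item These maps satisfy $\Sigma(gf)=\Sigma(g)\Sigma(f)$ and $\Sigma(\mathrm{id})=\mathrm{id}$.
\item If $K$ is algebraically closed, the two projections induce a homotopy equivalence $\Sigma(X\times Y)\to\Sigma(X)\times\Sigma(Y)$.
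\item Let $p_i:W\to Z_i$, $i=1,2$, be proper birational morphisms onto smooth varieties, and let $X_i\subset Z_i$ be closed subsets with $p_1^{-1}(X_1)=p_2^{-1}(X_2)$. Then $\Sigma(X_1)\simeq\Sigma(X_2)$.
\item For a closed cover $X=X_1\cup X_2$, the space $\Sigma(X)$ is both the pushout and the homotopy pushout of $\Sigma(X_1)\leftarrow\Sigma(X_1\cap X_2)\to\Sigma(X_2)$.
\item For a complex projective variety $X$ we have $H^i(\Sigma(X),\QQ)\cong W_0H^i(X,\QQ)$, and hence the same with complex coefficients.
\end{enumerate}
For arbitrary $K$, the functor $X\mapsto\Sigma(X_{\overline K})$ has all these properties, including {\rm(4)}, with dual complexes formed from geometric components.
\end{theorem}

\begin{remark}
Two conventions left implicit in \cite{W} are spelled out here, and both are forced. If components are taken over $K$, then (1) and (4) contradict each other for $X=Y=\Spec\CC$ over $\mathbb R$. In (5) one must use total transforms, since the strict transform of a nodal curve can be smooth (see Example \ref{node}).

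In \cite{W} the product in (4) is also expressed as a complex $\Delta_1\otimes\Delta_2$, in which each cell $\sigma\times\tau$ of $\Delta_1\times\Delta_2$ is replaced by the simplex on its vertices. This is the same homotopy type, because under the linear map $\Delta_1\otimes\Delta_2\to\Delta_1\times\Delta_2$ the preimage of each closed cell is a simplex.
\end{remark}

The last sentence of the theorem follows from the rest by base change. We divide the proof of the rest into six steps.

\bigskip
{\bf Step 1. The functor $\Sigma$.}

\begin{definition}
A \emph{test variety} is a nonempty smooth connected variety. Let $\cC(X)$ be the category whose objects are the morphisms $t:T\to X$ from test varieties, and whose arrows are the morphisms over $X$. To make it small we take one $T$ from each isomorphism class. The \emph{combinatorial type} of $X$ is
$$\Sigma(X):=B\cC(X).$$
We use the same symbol for the underlying simplicial set.
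\end{definition}

Composition with $f:X\to Y$ is a functor $\cC(X)\to\cC(Y)$. This gives (2) and (3). If $T$ is a test variety then $\cC(T)$ has a terminal object, so
\begin{equation}\label{pt}
\Sigma(T)\ \text{ is contractible.}\tag{$*$}
\end{equation}

Test varieties are reduced. Hence $\Sigma(X)=\Sigma(X_{\rm red})$, and for a locally closed $Y\subset X$ the space $\Sigma(Y)$ is the subcomplex of those simplices $T_0\to\dots\to T_n\to X$ for which the image of $T_n$ lies in $Y$. In particular $\Sigma$ commutes with intersections. Test varieties are also irreducible, so for a closed cover $X=X_1\cup X_2$ the image of $T_n$ lies in $X_1$ or in $X_2$. Thus $\Sigma(X)=\Sigma(X_1)\cup\Sigma(X_2)$, which proves (6).

\bigskip
{\bf Step 2. Dual complexes and products.}

Property (1) is a special case of the next lemma.

\begin{lemma}\label{snc}
For any cover as in Definition \ref{dual}, $\Sigma(X)$ is homotopy equivalent to the dual complex.
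\end{lemma}

\begin{proof}
To $t:T\to X$ assign the nonempty set $J=\{j\mid t(T)\subset X_j\}$ and the component of $X_J$ containing $t(T)$. This defines a functor $u:\cC(X)\to P$. We have $u(t)\le(J',W')$ exactly when $t(T)\subset W'$. So the comma category over $(J',W')$ is $\cC(W')$, and $W'$ is a test variety. Apply \eqref{pt} and Lemma \ref{A}(1).
\end{proof}

For (4), consider the functor $\cC(X\times Y)\to\cC(X)\times\cC(Y)$ given by the projections. Its comma category over $(S\to X,\,T\to Y)$ is $\cC(S\times T)$. When $K$ is algebraically closed, $S\times T$ is a test variety, and we conclude in the same way.

\bigskip
{\bf Step 3. Making an ideal principal.}

Let $\cI$ be an ideal sheaf on $X$. We keep the letter $\cI$ for the ideal it generates on any scheme over $X$. Let $\cC(X,\cI)\subset\cC(X)$ be the full subcategory of those $T\to X$ for which $\cI\cO_T$ is locally principal. Since $T$ is integral, this means that $\cI\cO_T$ is zero or invertible. The condition is inherited by every $S\to T\to X$. Therefore
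$$\Sigma(X,\cI):=B\cC(X,\cI)$$
consists of the simplices of $\Sigma(X)$ whose last term $T_n\to X$ satisfies it.

\begin{lemma}\label{glue}
Let $X'\to X$ be the blow-up of an ideal $\cJ$, with center $C$ and exceptional divisor $E$. Let $A$ be a subcomplex of $\Sigma(X,\cJ)$, and $A'$ its preimage in $\Sigma(X')$. Then $A$ is the pushout of
$$A'\hookleftarrow A'\cap\Sigma(E)\longrightarrow A\cap\Sigma(C).$$
In particular, if the right-hand arrow is a homotopy equivalence, then so is $A'\to A$.
\end{lemma}

\begin{proof}
By the universal property of blowing up, the morphisms $T\to X'$ from a test variety with image not in $E$ correspond bijectively to the morphisms $T\to X$ with $\cJ\cO_T$ invertible. The other objects of $\cC(X,\cJ)$ have $\cJ\cO_T=0$, and are the objects of $\cC(C)$. Apply this to the last term of a simplex. It shows that, in each degree, the simplices of $A'$ outside $\Sigma(E)$ map bijectively to the simplices of $A$ outside $\Sigma(C)$. This is the first assertion, and the second is the gluing lemma.
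\end{proof}

\begin{proposition}\label{key}
For every scheme $X$ and every ideal sheaf $\cI$ on it, the inclusion $\Sigma(X,\cI)\subset\Sigma(X)$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
The comma category of the inclusion over $T\to X$ is $\cC(T,\cI)$. By Lemma \ref{A}(1) and Whitehead's theorem, it suffices to prove for all $n\ge-1$:
\begin{center}
$(H_n)$\quad $\Sigma(T,\cI)$ is $n$-connected for every test variety $T$ and every ideal $\cI$ on $T$.
\end{center}
Any closed point of $T$ gives an object of $\cC(T,\cI)$, so $(H_{-1})$ holds. Assume $(H_n)$, and let us prove $(H_{n+1})$ for a pair $(T,\cI)$. By \eqref{pt} we may suppose that $\cI\ne0$.

Let $T'\to T$ be a smooth blow-up with center $C\subset V(\cI)$. Write $\cJ$ for the ideal of $C$ and $E$ for the exceptional divisor. The induced map factors as
$$\Sigma(T',\cI)\xrightarrow{\ \alpha\ }A:=\Sigma(T,\cI)\cap\Sigma(T,\cJ)\xrightarrow{\ \beta\ }\Sigma(T,\cI).$$
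The preimage of $A$ in $\Sigma(T')$ is $\Sigma(T',\cI)$. Since $\cI$ vanishes on $C$, the complex $A$ contains $\Sigma(C)$ and its preimage contains $\Sigma(E)$. Both $C$ and $E$ are test varieties, so $\alpha$ is a homotopy equivalence by \eqref{pt} and Lemma \ref{glue}.

The map $\beta$ comes from the inclusion $\cC(T,\cI)\cap\cC(T,\cJ)\subset\cC(T,\cI)$. Its comma category over $S\to T$ is $\cC(S,\cJ)$, because $\cI$ is already locally principal on $S$. By $(H_n)$ for the pair $(S,\cJ\cO_S)$ and Lemma \ref{A}(2), the map $\beta$ is $(n+1)$-connected. Hence so is $\beta\alpha$.

Apply this to each blow-up in a principalization $\widetilde T\to\dots\to T$ of $\cI$. We find that $\Sigma(\widetilde T,\cI)\to\Sigma(T,\cI)$ is $(n+1)$-connected. Its source equals $\Sigma(\widetilde T)$, which is contractible. Thus its target is $(n+1)$-connected.
\end{proof}

\begin{example}\label{node}
Taking $A=\Sigma(X,\cJ)$ in Lemma \ref{glue}, we obtain
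$$\Sigma(X)\simeq\Sigma(X')\cup_{\Sigma(E)}\Sigma(C)$$
for an arbitrary blow-up. So $\Sigma(X)$ is a circle, up to homotopy, for a complex nodal cubic, and is contractible for a cuspidal one.
\end{example}

\bigskip
{\bf Step 4. Birational invariance.}

\begin{proposition}\label{bir}
Let $p:W\to Z$ be a proper birational morphism of smooth varieties. For every closed $X\subset Z$, the map $\Sigma(p^{-1}X)\to\Sigma(X)$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
First let $p$ be a smooth blow-up, with center $C$ and ideal $\cJ$. The comma category of $\cC(p^{-1}(X\cap C))\to\cC(X\cap C)$ over $T\to X\cap C$ is $\cC(T\times_ZW)$. Here $T\times_ZW$ is a projective bundle over $T$, hence a test variety. So $\Sigma(p^{-1}(X\cap C))\to\Sigma(X\cap C)$ is a homotopy equivalence. By Lemma \ref{glue} with $A=\Sigma(X,\cJ)\subset\Sigma(Z,\cJ)$, so is $\Sigma(p^{-1}X)\to\Sigma(X,\cJ)$. Proposition \ref{key} finishes this case. The case of a composite of smooth blow-ups follows.

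In general, apply Corollary \ref{dom} twice to get $W''\xrightarrow{r}W'\xrightarrow{q}W\xrightarrow{p}Z$ such that $pq$ and $qr$ are composites of smooth blow-ups. Let $r_*,q_*,p_*$ be the induced maps between the combinatorial types of the successive preimages of $X$. Then $p_*q_*$ and $q_*r_*$ are homotopy equivalences. So $q_*$ has both a left and a right homotopy inverse. It is therefore a homotopy equivalence, and so is $p_*$.
\end{proof}

In (5) we may assume that $W$ is smooth, by Corollary \ref{dom}. The assertion then follows by applying Proposition \ref{bir} to $p_1$ and $p_2$.

\bigskip
{\bf Step 5. Finiteness.}

Suppose that $X$ is a nowhere dense closed subscheme of a smooth variety $Z$. Principalize its ideal, and let $D$ be the SNC divisor lying over $X$. Proposition \ref{bir} and Lemma \ref{snc} give
\begin{equation}\label{emb}
\Sigma(X)\simeq\Sigma(D)\simeq\Delta(D).\tag{$**$}
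\end{equation}
Thus $\Sigma(X)$ has finite homotopy type for quasiprojective $X$, and it is the homotopy type considered in \cite{W} and \cite{Bu}.

Next let $X=U\cup V$ be an open cover of any scheme. We claim that the inclusion $\Sigma(U)\cup\Sigma(V)\subset\Sigma(X)$ is a homotopy equivalence. It is induced by the full subcategory $\cC(U)\cup\cC(V)$ of $\cC(X)$, and the comma category over $t:T\to X$ has classifying space $\Sigma(t^{-1}U)\cup\Sigma(t^{-1}V)$. If one of the two open sets is empty, this is $\Sigma(T)$. Otherwise both of them and their intersection are test varieties. In either case the space is contractible, and Lemma \ref{A}(1) proves the claim.

So $\Sigma(X)$ is the homotopy pushout of $\Sigma(U)\leftarrow\Sigma(U\cap V)\to\Sigma(V)$. If $X$ is covered by $m$ affine open sets, let $U$ be one of them and $V$ the union of the others. Then $U$ and $U\cap V$ are quasiprojective. A homotopy pushout of finite homotopy types is finite, so finiteness follows by induction on $m$.

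\bigskip
{\bf Step 6. Cohomology of weight zero.}

Embed $X$ in $\bP^N$ with $N>\dim X$. Let $Z\to\bP^N$ principalize its ideal, let $D\subset Z$ be the preimage of $X$, and put $U=\bP^N\setminus X=Z\setminus D$. By \cite{Del}, pullback gives a morphism of long exact sequences of rational mixed Hodge structures
$$\begin{array}{ccccccccc}
\cdots&\to&H^i_c(U)&\to&H^i(\bP^N)&\to&H^i(X)&\to&\cdots\\
&&\|&&\downarrow&&\downarrow&&\\
\cdots&\to&H^i_c(U)&\to&H^i(Z)&\to&H^i(D)&\to&\cdots
\end{array}$$
and the functor $W_0$ is exact. For the smooth connected projective varieties $\bP^N$ and $Z$, the group $W_0H^i$ is $\QQ$ if $i=0$ and zero otherwise. The five lemma gives $W_0H^i(X)\cong W_0H^i(D)$.

Again by \cite{Del}, the weight filtration of $D=\bigcup D_j$ is computed by the spectral sequence $E_1^{pq}=\bigoplus_{|J|=p+1}H^q(D_J)$, with $W_0H^i(D)=E_2^{i0}$. The row $q=0$ is the cochain complex of $\Delta(D)$. Together with \eqref{emb} this proves (7), and completes the proof of Theorem \ref{main}. \qed

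\section{SNC morphisms and dual complexes in families}

Following \cite[\S4]{W}, we call a morphism $F\to s$ \emph{SNC} if $F$ is locally \'etale, as an $s$-scheme, over $A\times s$, where $A$ is an affine space or a union of coordinate hyperplanes in one.

Let $D$ be an SNC divisor on a smooth variety $Z$. A closed subset \emph{has SNC with $D$} if near each of its points both it and $D$ are unions of coordinate subspaces for one system of local parameters. A \emph{face} of $(Z,D)$ is a connected component of $Z$ or of an intersection of components of $D$.

\begin{lemma}\label{local}
Let $\psi:Z\to Y$ be a morphism, and $Y'\subset Y$ a closed subset such that $F=\psi^{-1}(Y')$ is a union of components of $Z$ and of $D$. Let $s\subset Y'$ be a smooth open subset over which every face contained in $F$ is smooth. Then $\psi^{-1}(s)\to s$ is SNC, and its closed fibers have SNC with $D$.
\end{lemma}

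\begin{proof}
Let $a\in\psi^{-1}(s)$ be a closed point and $y=\psi(a)$. Let $x=(x_1,\dots,x_k)$ be equations of the components of $D$ through $a$. Let $t=(t_1,\dots,t_m)$ be functions on $Y$ near $y$ which restrict to local parameters of $s$. The face $\{x=0\}$ through $a$ lies in $F$, so it is smooth over $s$. Hence $(x,\psi^*t)$ extends to a system of local parameters $(x,z,\psi^*t)$ of $Z$ at $a$.

Near $a$, the set $F$ is either $Z$ or a union of divisors $\{x_j=0\}$. The parameters therefore define an \'etale map $F\to A\times\bA^m$, with $A$ as above in the $(x,z)$-space. It factors through $\mathrm{id}\times t:A\times s\to A\times\bA^m$, which is \'etale near $A\times\{y\}$. So $F\to A\times s$ is \'etale at $a$. Finally, the fiber over $y$ is locally $F\cap\{\psi^*t=0\}$, a union of coordinate subspaces.
\end{proof}

\begin{lemma}\label{family}
Let $s$ be a smooth connected variety, and let $F=\bigcup F_j$ be a finite closed cover of a variety over $s$ such that every $F_J$ is smooth and proper over $s$. There is a connected finite \'etale cover $\overline s\to s$ such that the induced covers of $F\times_s\overline s$ and of all geometric fibers of $F\to s$ have isomorphic dual complexes.
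\end{lemma}

\begin{proof}
The Stein factorization of each $F_J\to s$ is finite \'etale over $s$ \cite[X.1.2]{SGA}. Choose $\overline s$ splitting these finitely many covers. Then each connected component of $F_J\times_s\overline s$ has nonempty connected geometric fibers over $\overline s$. Passing to a geometric fiber is thus an isomorphism of the posets of Definition \ref{dual}. Every geometric point of $s$ lifts to $\overline s$.
\end{proof}

\section{Desingularization with SNC fibers}

\begin{theorem}\label{fibers}{\bf Resolution of the fibers of a morphism.}
Let $\pi:X\to Y$ be a morphism of varieties, and $U\subset Y$ the largest smooth open subset over which $\pi$ is smooth. There are a canonical sequence of blow-ups $\phi:\overline X\to X$, with $\overline X$ smooth and with SNC exceptional divisor $D$, and a finite partition of $Y$ into smooth connected locally closed strata, such that the following hold for $\psi=\pi\phi$.
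\begin{enumerate}
\item The morphism $\phi$ is an isomorphism over $\pi^{-1}(U)$, and the components of $U$ are strata.
\item For each stratum $s$ the morphism $\psi^{-1}(s)\to s$ is SNC. Near each of its points, $\psi^{-1}(s)$ is either $\overline X$ or a union of components of $D$. If every component of $X$ dominates a component of $Y$, the first case occurs only for open strata.
\item All fibers of $\psi$ are SNC varieties, and the closed ones have SNC with $D$.
\item If $\pi$ is proper, each stratum $s$ has a finite \'etale cover $\overline s$ such that the dual complex of every geometric fiber over $s$ is isomorphic to $\Delta(\psi^{-1}(s)\times_s\overline s)$.
\end{enumerate}
\end{theorem}

Here, as in \cite{W}, the exceptional divisor is the preimage of all the centers, including those of codimension one.

\begin{proof}
We construct smooth varieties $\psi_i:X_i\to Y$, SNC divisors $D_i\subset X_i$, and closed sets $Y_i\subset Y$, such that $\psi_i^{-1}(Y_i)$ is a union of components of $X_i$ and of $D_i$. Take $(X_0,D_0)$ from Theorem \ref{res}, and $Y_0=Y$.

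Given these data for $i$, let $U_i\subset Y_i$ be the largest smooth open subset over which all faces contained in $\psi_i^{-1}(Y_i)$ are smooth. It is dense by generic smoothness. Put $Y_{i+1}=Y_i\setminus U_i$. On the components of $X_i$ not mapped into $Y_{i+1}$, apply Theorem \ref{princ} to the ideal of $\psi_i^{-1}(Y_{i+1})$, with $B=D_i$ ordered by the sequence of blow-ups. Leave the other components unchanged. This gives $(X_{i+1},D_{i+1})$. Since $\dim Y_i$ drops, we reach $Y_r=\emptyset$. Let $(\overline X,D)=(X_r,D_r)$, and take the components of the $U_i$ as strata.

Over $Y\setminus Y_{i+1}$ the pairs $(\overline X,D)$ and $(X_i,D_i)$ coincide. So Lemma \ref{local} gives (2) and (3), and Lemma \ref{family} gives (4). For the last sentence of (2), note that the generic points of $Y$ lie in $U_0$.

Over $U$ we have $X_0=X$ and $D_0=\emptyset$. Hence $U\subset U_0$, and $\phi$ is an isomorphism over $\pi^{-1}(U)$. Let $s$ be a component of $U_0$ meeting $U$. The image of $D_0$ in $s$ is open and misses $U$, so it is empty. Thus $X=X_0$ over $s$, and $s\subset U$. This proves (1).
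\end{proof}

For $\pi=\mathrm{id}_X$, Theorem \ref{fibers} is the equisingular resolution of \cite[\S6]{W}.

\begin{corollary}{\bf Combinatorial type of the fibers.}
Let $f:X\to Y$ be a morphism of complex projective varieties. Then $Y$ has a finite partition into locally closed subsets on whose closed points the homotopy type of $\Sigma(f^{-1}(y))$ is constant. In particular $y\mapsto\dim W_0H^i(f^{-1}(y))$ is constructible.
\end{corollary}

\begin{proof}
Take $D\to X\subset\bP^N$ as in Step 6, and let $D_y$ be the fiber of $D\to Y$. Proposition \ref{bir}, applied to $f^{-1}(y)\subset\bP^N$, gives $\Sigma(f^{-1}(y))\simeq\Sigma(D_y)$. All intersections of components of $D$ are smooth over some nonempty smooth connected open set $s\subset Y$. By Lemmas \ref{family} and \ref{snc}, the homotopy type of $\Sigma(D_y)$ is constant on $s$. Now pass to $f^{-1}(Y\setminus s)\to Y\setminus s$ and use noetherian induction. The last assertion follows from Theorem \ref{main}(7).
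\end{proof}

\end{document}
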